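\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\mathfrak{l}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\begin{center}
{\Large The Belavin--Drinfeld classification and quantization of Malcev bialgebras.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the Malcev bialgebra structures with semisimple double on every complex semisimple Malcev algebra. We show that the classical Yang--Baxter equation with spectral parameter on the simple non-Lie Malcev algebra has exactly three nondegenerate skew-symmetric solutions up to equivalence. We prove that every finite-dimensional Malcev bialgebra is quantized by a quasi-Hopf algebra with triality, and we determine which of the classified structures are quantized by a Hopf algebra with triality.
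\end{abstract}

Two results shape the theory of Lie bialgebras, which began with Drinfeld's paper \cite{Dr83}. The first is the classification of Belavin and Drinfeld \cite{BD82,BD83,BD84}. On a simple Lie algebra, the constant non-skew solutions of the classical Yang--Baxter equation with invariant symmetric part are described by combinatorial triples, and the nondegenerate solutions with spectral parameter are elliptic, trigonometric or rational. The constant theory was extended to reductive Lie algebras by Delorme \cite{Del}. The second result is the theorem of Etingof and Kazhdan \cite{EK} that every Lie bialgebra can be quantized.

Zhelyabin \cite{Zh} defined bialgebras in any variety of algebras by asking that the Drinfeld double belong to the variety. The resulting axioms for Malcev algebras were written down by Vershinin \cite{Ver}. Goncharov \cite{Gon} described the bialgebra structures on the seven-dimensional simple Malcev algebra $\M$, and in \cite{Gon17} he related them to Rota--Baxter operators. The equation with spectral parameter over nonassociative algebras was studied by Abedin \cite{Ab}, with applications to Lie, associative and Jordan algebras. To our knowledge, no classification has been available for semisimple Malcev algebras in general, or for $\M$ with a spectral parameter.

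The known results on quantization are negative. The enveloping algebra $U(\M)$ has no nontrivial coassociative Moufang--Hopf deformation \cite{MP}, and its co-Moufang deformations are coassociative and cocommutative \cite{PS}. On the other hand, every Malcev algebra comes from a Lie algebra with triality \cite{Mi,Gr}, the same holds for coalgebras \cite{GZ}, and $U(M)$ can be recovered from a Hopf algebra with triality \cite{BMP}. It is therefore natural to ask whether a Malcev bialgebra comes from a Lie bialgebra with triality, and to seek its quantization among algebras with an action of $S_3$.

In the present paper we obtain Malcev counterparts of both results.

First, every bialgebra structure on a semisimple Malcev algebra is a coboundary (Theorem 1). Those with semisimple double are classified up to isomorphism by Belavin--Drinfeld data, in which $\M$ plays the part of an algebra with Cartan matrix $\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$ (Theorem 2). The remaining structures include all triangular Lie bialgebra structures on semisimple Lie algebras, and we do not list them.

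Second, all nondegenerate skew-symmetric solutions with spectral parameter on $\M$ are given by one formula depending on a vector of $\M$ (Theorem 3). Two of them are rational, one is trigonometric, and none is elliptic.

Third, every finite-dimensional Malcev bialgebra is quantized by a quasi-Hopf algebra with triality (Theorem 4). This uses the quantization functor of Enriquez and Halbout \cite{EH}. The prefix ``quasi'' cannot be dropped: a structure from Theorem 2 comes from a Lie bialgebra with triality if and only if its triple is nested (Theorem 5). This fails already for a structure on $sl_2\oplus\M\oplus sl_2$, so the embedding theorems of \cite{Mi,GZ} do not extend to bialgebras in this form.

The use of the Cayley transform in \S 3 and the analysis of the pole in \S 4 follow the ideas of Belavin and Drinfeld.

\begin{center}
{\bf \S 1. Definitions and Preliminaries}
\end{center}

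The ground field is $\C$, and all Malcev and Lie algebras are finite-dimensional. We write $L_ab=ab$. An \emph{invariant form} is a nondegenerate symmetric bilinear form with $(ab,c)=(a,bc)$. For such a form on an anticommutative algebra, $(ab,c)$ is skew in all three arguments, and $BB^\perp\subseteq B^\perp$ for each subalgebra $B$. A subspace $B$ is \emph{Lagrangian} if $B=B^\perp$.

{\bf Definition.} Let $M$ be an algebra with a comultiplication $\Delta$, so that $M^*$ is also an algebra. The \emph{double} $D(M)=M\oplus M^*$ carries the unique product that extends those of $M$ and $M^*$ and makes the form $Q(a+f,b+g)=f(b)+g(a)$ invariant. The pair $(M,\Delta)$ is a \emph{Malcev bialgebra} if $D(M)$ is a Malcev algebra.

Thus a Malcev bialgebra is the same as a Malcev algebra with an invariant form and an ordered pair of complementary Lagrangian subalgebras.

We use the following facts about Malcev algebras.

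(F1) A semisimple algebra $M$ is a direct sum of simple ideals $M_i$, each a Lie algebra or a copy of $\M$. Its invariant forms are $\sum c_i\kappa_i$ with $c_i\ne0$, where $\kappa=\sum\kappa_i$ is the Killing form. Its finite-dimensional modules are completely reducible \cite{Car,Kuz}.

(F2) A nonsolvable algebra has a nonzero semisimple subalgebra \cite{KuzL}. A solvable algebra has a common eigenvector in every nonzero finite-dimensional module \cite{Kuz}.

(F3) An anticommutative algebra is Malcev if and only if all the operators
$$\delta_{a,b}=\tfrac12(L_{ab}+[L_a,L_b])$$
are derivations \cite{Sag,Yam}. For semisimple $M$ they span $\Der M=\bigoplus\Der M_i$.

As in \cite{Gon}, the algebra $\M$ has a basis $h,x,y,z,x',y',z'$ in which $L_h$ equals $2$ on $x,y,z$ and $-2$ on $x',y',z'$, and
$$xx'=yy'=zz'=h,\qquad xy=2z',\quad yz=2x',\quad zx=2y',$$
$$x'y'=-2z,\quad y'z'=-2x,\quad z'x'=-2y.$$
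The products not determined by these are zero. The form $n=\kappa/6$ satisfies $n(h,h)=4$, $n(x,x')=n(y,y')=n(z,z')=2$ and
\begin{equation}\label{cross}
a(ab)=n(a,a)b-n(a,b)a.
\end{equation}
The group $\operatorname{Aut}\M=G_2\subset SO(n)$ is transitive on the nonzero vectors of any given norm. The stabilizer of $h$ is $SL_3$, acting naturally on $\spn(x,y,z)$ and dually on $\spn(x',y',z')$. If $V_d$ denotes the irreducible $G_2$-module of dimension $d$, then
\begin{equation}\label{dec}
S^2\M=V_1\oplus V_{27},\quad so(\M)=\Der\M\oplus L_{\M}=V_{14}\oplus V_7,\quad \Lambda^3\M=V_1\oplus V_7\oplus V_{27}.
\end{equation}

Let $M$ be semisimple. We fix a decomposition $M=\n_-\oplus\h\oplus\n_+$, a set $\Pi$ of \emph{nodes}, and elements $e_\gamma,f_\gamma$ and $h_\gamma=e_\gamma f_\gamma$ for $\gamma\in\Pi$. In a Lie ideal we take a triangular decomposition, the simple roots and Chevalley generators. In a copy of $\M$ we take
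$$\h=\C h,\qquad \n_+=\spn(x,z,y'),\qquad \n_-=\spn(x',z',y),$$
and two nodes $\alpha,\beta$, called \emph{twins}, with
$$e_\alpha=x,\quad f_\alpha=x',\qquad e_\beta=z,\quad f_\beta=z',\qquad h_\alpha=h_\beta=h.$$
The $e_\gamma$ generate $\n_+$. The distinct elements $h_\gamma$, called \emph{coroots}, form a basis of $\h$. The \emph{Cartan integer} $2(h_\gamma,h_{\gamma'})/(h_\gamma,h_\gamma)$ of two distinct nodes equals $2$ for twins and is nonpositive otherwise.

For a coroot $\nu$ put $U_\nu=\spn(e_\gamma:h_\gamma=\nu)$. Let $H$ be the group of automorphisms that fix $\h$ pointwise and preserve $\n_\pm$. It induces the whole group $\prod GL(U_\nu)$; in $\M$ one uses $GL_2\subset SL_3$. In particular, the twins of a copy of $\M$ are exchanged by the automorphism $x\leftrightarrow z$, $x'\leftrightarrow z'$, $y\mapsto-y$, $y'\mapsto-y'$.

Put $\bo_\pm=\h\oplus\n_\pm$, so that $\bo_\pm^\perp=\n_\pm$. The conjugates of $\bo_+$ are the \emph{Borel subalgebras}. For $\Gamma\subseteq\Pi$, let $M_\Gamma$ be the semisimple subalgebra generated by $e_\gamma,f_\gamma$ with $\gamma\in\Gamma$, and let $Z_\Gamma=\h\cap M_\Gamma^\perp$. Then $Z_\Gamma M_\Gamma=0$, and
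$$P^\pm_\Gamma=M_\Gamma+\bo_\pm=M_\Gamma\oplus Z_\Gamma\oplus N^\pm_\Gamma$$
is a subalgebra with the ideal $N^\pm_\Gamma=(P^\pm_\Gamma)^\perp\subseteq\n_\pm$. For instance, if $M=\M$ and $\Gamma=\{\alpha\}$, then $M_\Gamma=\spn(h,x,x')\cong sl_2$ and $N_\Gamma^+=\spn(z,y')$.

{\bf Lemma 1.} Let $M\neq0$ be semisimple.

(a) Every solvable subalgebra lies in a Borel subalgebra.

(b) A pair of Borel subalgebras $(\bo,\bo')$ with $\bo^\perp\cap\bo'^\perp=0$ is conjugate to $(\bo_+,\bo_-)$.

(c) A subalgebra containing $\bo_\pm$ is conjugate under $H$ to some $P_\Gamma^\pm$.

(d) Every automorphism of $M$ fixes a nonzero vector.

{\bf Proof.} It is enough to treat simple $M$. In (c) this is because the subalgebra is a sum of weight spaces of $\h$. In (d), if an automorphism $g$ permutes $k$ ideals cyclically and $g^k$ fixes a vector $a$ in one of them, then $g$ fixes $a+ga+\dots+g^{k-1}a$. For simple Lie algebras the assertions are classical; see \cite{BM} for (d). So let $M=\M$. Then (d) holds because $G_2\subset SO_7$. The table gives
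$$\bo_+=\{a: ay'\in\C y'\},\qquad \n_+=\ker L_{y'},$$
and the same formulas with $y$ describe $\bo_-$ and $\n_-$. So every Borel subalgebra is attached in this way to a null vector.

(a) By (F2), a solvable subalgebra $S$ has a common eigenvector $p\in\M$. If $p$ is null, it is conjugate to $y'$ and we are done. Otherwise $n(Sp,p)=0$ gives $Sp=0$. Then $S\subseteq\C p$ by \eqref{cross}, and $\C p$ is conjugate to $\h$.

(b) Let $p,p'$ be null vectors with $\ker L_p\cap\ker L_{p'}=0$. If $n(p,p')=0$, then $pp'$ lies in both kernels by \eqref{cross}. Hence $pp'=0$, and $p$ lies in both kernels, which is impossible. So we may assume that $n(p,p')=2$. By \eqref{cross}, the vector $p'p$ has norm $4$, and it multiplies $p$ by $-2$ and $p'$ by $2$. Conjugate $p'p$ to $h$, and then use $SL_3$ to carry $(p,p')$ to $(y',y)$.

(c) A subalgebra containing $\bo_+$ is spanned by $\bo_+$, a subspace of $\spn(x',z')$, and possibly $y$. If it contains $y$, or both $x'$ and $z'$, it equals $\M$. Otherwise it is conjugate under $GL_2$ to $\bo_+$ or $\bo_++\C x'$. The case of $\bo_-$ is symmetric. \eop

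{\bf Lemma 2.} If $M$ is semisimple and a linear operator $X$ satisfies $(Xa)b+a(Xb)=0$ for all $a,b\in M$, then $X=0$.

{\bf Proof.} Put $\varphi(a,b,c)=\kappa(ab,c)$. Moving $X$ from one argument of $\varphi$ to another changes the sign. Three such moves give $\varphi(Xa,b,c)=-\varphi(Xa,b,c)$, and $M$ has zero annihilator. \eop

\begin{center}
{\bf \S 2. Bialgebra structures on a semisimple Malcev algebra.}
\end{center}

In this section and the next, $M=\bigoplus M_i$ is semisimple.

{\bf Theorem 1.} Let $(M,\Delta)$ be a Malcev bialgebra, and identify $M^*$ with $M$ by $\kappa$. There are a unique skew operator $\rho$ and a unique operator $q$, equal to a scalar $q_i$ on each $M_i$, such that the product of $M^*$ is $\rho a\cdot b+a\cdot\rho b$ and
\begin{equation}\label{mod}
\rho a\cdot\rho b+q(ab)=\rho(\rho a\cdot b+a\cdot\rho b).
\end{equation}
The double is $\bigoplus M_i\otimes\C[t]/(t^2-q_i)$. Conversely, every such pair $(\rho,q)$ defines a Malcev bialgebra.

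{\bf Proof.} By (F1), the $M$-module $D(M)$ contains a complement $M''$ to $M$. Define a module map $s:M''\to M$ by $Q(sa,b)=Q(a,b)$ for $b\in M''$. Then $M'=\{a-\frac12sa: a\in M''\}$ is a Lagrangian submodule complementary to $M$.

For $a\in M$, let $a'\in M'$ be given by $Q(a',b)=\kappa(a,b)$ for all $b\in M$. Invariance of $Q$ gives $ab'=(ab)'$. It also gives $Q(a'b',c)=Q(a',b'c)=0$ for $c\in M$, so $a'b'\in M$.

The operators $\delta_{a,b}$ with $a,b\in M$ are skew derivations of $D(M)$, and they commute with the map $c\mapsto c'$. Hence the skew trilinear form $Q(a'b',c')$ on $M$ is invariant under $\Der M$. The invariant 3-forms on $M$ are the linear combinations of the forms $\kappa_i(ab,c)$. Therefore $a'b'=q(ab)$, which describes the double.

The Lagrangian complements to $M$ are the spaces $\{a'+\rho a: a\in M\}$ with $\rho$ skew. We have
$$(a'+\rho a)(b'+\rho b)=(\rho a\cdot b+a\cdot\rho b)'+\rho a\cdot\rho b+q(ab).$$
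So such a space is a subalgebra exactly when \eqref{mod} holds, and its product is the stated one. This also proves the converse. Finally, $\rho$ is unique by Lemma 2, and then \eqref{mod} determines $q$. \eop

We call $\Delta$ \emph{factorizable} if $D(M)$ is semisimple, that is, if all $q_i\neq0$. We call the form $(\,,)=\sum c_i\kappa_i$ \emph{positive} if $-\pi/2<\arg c_i\le\pi/2$ for all $i$.

For a factorizable $\Delta$ there is a unique choice of $\lambda_i=\sqrt{q_i}$ for which the form with $c_i=1/(2\lambda_i)$ is positive. The map $a+b'\mapsto(a-\lambda b,a+\lambda b)$ identifies $D(M)$ with $M\oplus M$ and $M$ with the diagonal. It carries $Q$ to
$$Q((a_1,a_2),(b_1,b_2))=(a_2,b_2)-(a_1,b_1).$$
The complements to the diagonal are the spaces
$$W(R)=\{((R-1)a,Ra):a\in M\},\qquad R\in\operatorname{End}M.$$
Such a space is a Lagrangian subalgebra if and only if
\begin{equation}\label{RB}
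R+R^*=1,\qquad Ra\cdot Rb=R(a*b),\quad\text{where } a*b=Ra\cdot b+a\cdot Rb-ab.
\end{equation}
We obtain the following.

{\bf Corollary 1.} Factorizable structures on $M$ are in bijection with pairs consisting of a positive form and an operator $R$ satisfying \eqref{RB}.

Explicitly, if $Ra=\sum(b_j,a)a_j$, then $\Delta(c)=\sum (a_jc\otimes b_j-a_j\otimes cb_j)$, since both sides pair with $a\otimes b$ to give $(c,a*b)$.

{\bf Lemma 3.} Suppose that the form is positive.

(a) Every isotropic subalgebra is solvable.

(b) Let $\h'$ be a subspace of $\h$ that contains its orthogonal complement in $\h$. Then distinct weights of $\h$ in $M$, including the zero weight, have distinct restrictions to $\h'$.

{\bf Proof.} A combination of the $c_i$ with nonnegative real coefficients, not all zero, is nonzero. The same holds for the $c_i^{-1}$.

(a) By (F2), a nonsolvable subalgebra contains a copy of $sl_2$. Let $h_0$ be its standard semisimple element. Then $\kappa_i(h_0,h_0)>0$ whenever the copy projects nontrivially to $M_i$; in $\M$ the value is $24$ by \eqref{cross}. Hence $(h_0,h_0)\neq0$.

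(b) If $\mu\neq0$ is a difference of weights, then $(\mu,\mu)=\sum c_i^{-1}\kappa_i(\mu_i,\mu_i)\ne0$. If $\mu$ vanished on $\h'$, the vector dual to $\mu$ would lie in $\h'$ and would be isotropic. \eop

\begin{center}
{\bf \S 3. The case of a semisimple double.}
\end{center}

Fix an invariant form on $M$.

{\bf Definition.} An \emph{admissible triple} consists of subsets $\Gamma_1,\Gamma_2\subseteq\Pi$ and a bijection $\tau:\Gamma_1\to\Gamma_2$ such that

1. $(h_{\tau\gamma},h_{\tau\gamma'})=(h_\gamma,h_{\gamma'})$ for all $\gamma,\gamma'\in\Gamma_1$;

2. the partial map $\bar\tau:h_\gamma\mapsto h_{\tau\gamma}$ on the set of coroots has no cycles.

A \emph{datum} is an admissible triple together with an operator $R_0$ on $\h$ such that
\begin{equation}\label{R0}
R_0+R_0^*=1,\qquad R_0(h_{\tau\gamma}-h_\gamma)=h_{\tau\gamma}\quad(\gamma\in\Gamma_1).
\end{equation}

By condition 1, $\tau$ and $\tau^{-1}$ take twins to twins, so $\bar\tau$ is well defined and injective. The maximal sequences $\gamma,\tau\gamma,\tau^2\gamma,\dots$ partition $\Pi$. We call them \emph{strings}.

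Every admissible triple extends to a datum. Indeed, the vectors $\bar\tau\nu-\nu$ are linearly independent by condition 2. The equations \eqref{R0} prescribe the skew operator $R_0-\frac12$ on these vectors, and condition 1 says that the prescription is compatible with skewness.

The assignment $e_\gamma\mapsto e_{\tau\gamma}$, $f_\gamma\mapsto f_{\tau\gamma}$ extends to an isometric isomorphism $\vartheta:M_{\Gamma_1}\to M_{\Gamma_2}$. On the Lie components this is Serre's theorem. On a component $\M$ it is the identification of standard bases, possibly followed by the exchange of twins.

Let $\theta:\n_+\to\n_+$ be equal to $\vartheta$ on $\n_+\cap M_{\Gamma_1}$ and to zero on $N^+_{\Gamma_1}$. It is an endomorphism of the algebra $\n_+$. It is nilpotent, because a power of it kills the generators $e_\gamma$. Its adjoint $\theta^*:\n_-\to\n_-$ equals $\vartheta^{-1}$ on $\n_-\cap M_{\Gamma_2}$ and zero on $N^-_{\Gamma_2}$. Define
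\begin{equation}\label{BD}
R|_{\n_+}=-\sum_{k\ge1}\theta^k,\qquad R|_\h=R_0,\qquad R|_{\n_-}=\sum_{k\ge0}(\theta^*)^k.
\end{equation}

A \emph{symmetry} is a permutation of $\Pi$ that preserves the Cartan integers. It defines an automorphism of $M$ permuting the $e_\gamma$ and the $f_\gamma$, and so it acts on forms and data.

{\bf Theorem 2.} Let $M$ be a semisimple Malcev algebra.

(a) For any invariant form and any datum, the operator \eqref{BD} satisfies \eqref{RB}.

(b) Every factorizable structure on $M$ is isomorphic to the one given by a positive form and a datum.

(c) Two pairs, each consisting of a positive form and a datum, give isomorphic bialgebras if and only if they differ by a symmetry.

{\bf Proof.} (a) Clearly $R+R^*=1$, and
$$W(R)=\{(a,\theta a):a\in\n_+\}\oplus W(R_0)\oplus\{(\theta^*b,b):b\in\n_-\}.$$
The space $W(R_0)$ is isotropic and contains all $(h_\gamma,h_{\tau\gamma})$, $\gamma\in\Gamma_1$. So it is the sum of their span and a subspace $Z\subseteq Z_{\Gamma_1}\oplus Z_{\Gamma_2}$. Hence
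\begin{equation}\label{W}
W(R)=(N^+_{\Gamma_1},0)\oplus(0,N^-_{\Gamma_2})\oplus\{(a,\vartheta a):a\in M_{\Gamma_1}\}\oplus Z.
\end{equation}
The first two summands form an ideal of $P^+_{\Gamma_1}\oplus P^-_{\Gamma_2}$. Modulo this ideal, the third summand is a subalgebra and $Z$ is central. Thus $W(R)$ is a subalgebra.

(b) Let the form be positive, let $R$ satisfy \eqref{RB}, and put $W=W(R)$.

\emph{Step 1: we find a triangular decomposition preserved by $R$.} Both $R$ and $R-1$ are homomorphisms from $(M,*)$ to $M$. An $R$-stable subalgebra of $M$ is closed under $*$, so its images under $R$ and $R-1$ are again $R$-stable subalgebras. With $m=\dim M$, we get the subalgebras
$$B_+=(R-1)^mM,\qquad B_-=R^mM.$$
Their orthogonal complements are $K_+=\ker R^m$ and $K_-=\ker(R-1)^m$. Also $B_\pm=K_\pm\oplus(B_+\cap B_-)$.

The operator $\theta=R(R-1)^{-1}$ is defined on $B_+$ and is an endomorphism of this algebra. It does not have the eigenvalue $1$, and it is an automorphism of $B_+\cap B_-$. By Lemma 1(d), applied to the quotient by the radical, $B_+\cap B_-$ is solvable. The ideal $K_+$ of $B_+$ is isotropic, so it is solvable by Lemma 3(a). Therefore $B_+$ is solvable. Replacing $R$ by $1-R$, which also satisfies \eqref{RB}, we see that $B_-$ is solvable.

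Choose Borel subalgebras $\bo\supseteq B_+$ and $\bo'\supseteq B_-$. Then $\bo^\perp\cap\bo'^\perp\subseteq K_+\cap K_-=0$. By Lemma 1(b) we may assume that $\bo=\bo_+$ and $\bo'=\bo_-$. Now $\n_\pm\subseteq K_\pm\subseteq B_\pm$, so $B_\pm=\h_\pm\oplus\n_\pm$, where $\h_\pm\subseteq\h$ contains its orthogonal complement in $\h$. By Lemma 3(b), no nonzero weight vanishes on $\h_\pm$. Hence
\begin{equation}\label{sq}
B_\pm^2=\n_\pm.
\end{equation}
It follows that $\theta$ preserves $\n_+$, and so does $R=\theta(\theta-1)^{-1}$. Symmetrically, $R$ preserves $\n_-$. Since $R=1-R^*$, it also preserves $\n_\pm^\perp=\bo_\pm$, and therefore $\h$. Put $R_0=R|_\h$.

\emph{Step 2: we find the map on coroots.} Consider the subalgebras $C_1=(R-1)M$ and $C_2=RM$. We have $C_1^\perp=\ker R\subseteq C_1$ and $C_2^\perp=\ker(R-1)\subseteq C_2$. The space $W$ is the preimage in $C_1\oplus C_2$ of the graph of the isomorphism
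$$\hat\vartheta:C_1/C_1^\perp\to C_2/C_2^\perp,\qquad (R-1)a\mapsto Ra.$$

Since $C_1\supseteq\h_+$, Lemma 3(b) shows that $C_1$ is a sum of its intersections with the weight spaces of $\h$. So $C_1+\h$ is a subalgebra containing $\bo_+$. By Lemma 1(c), $C_1$ is conjugate under $H$ to $M_\Gamma\oplus Z'\oplus N_\Gamma^+$ for some $\Gamma$ and some $Z'\subseteq Z_\Gamma$. Consequently the square $S_1$ of $C_1/C_1^\perp$ is a semisimple algebra isomorphic to $M_\Gamma$. It inherits a triangular decomposition from $M$. Its coroots are the classes of those $\nu$ for which $U_\nu\not\subseteq C_1^\perp$, and the corresponding spaces are $U_\nu/(U_\nu\cap C_1^\perp)$.

In the same way, the square $S_2$ of $C_2/C_2^\perp$ is semisimple. Its coroots are the classes of those $\nu$ for which $U_\nu\cap C_2\neq0$, and the corresponding spaces are $U_\nu\cap C_2$.

By Step 1, $\hat\vartheta$ maps $S_1$ onto $S_2$ and respects the triangular decompositions. The spaces $U_\nu$ of a semisimple algebra are the weight spaces of $\n_+$ that do not lie in $\n_+^2$, and each of them determines its coroot. So $\hat\vartheta$ matches these spaces and their coroots. On $\n_+$ it is induced by $\theta$, and $\n_+\cap C_2^\perp=0$. We thus obtain an injective partial map $\bar\tau$ on the coroots of $M$ such that
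$$(\nu,\bar\tau\nu)\in W,\qquad 0\ne\theta U_\nu\subseteq U_{\bar\tau\nu}$$
when $\bar\tau\nu$ is defined, and $\theta U_\nu=0$ otherwise.

The map $\bar\tau$ preserves scalar products, because $W$ is isotropic. It has no cycles, because the sum of the pairs $(\nu,\bar\tau\nu)$ over a cycle would be a nonzero diagonal element of $W$.

\emph{Step 3: we find the triple.} The coroots split into finite $\bar\tau$-chains, and $\theta$ acts on $\bigoplus U_\nu$ by shifting along these chains. So $\theta$ has a Jordan basis composed of bases of the spaces $U_\nu$. After conjugating by an element of $H$, this basis is $\{e_\gamma\}$. Then there is a bijection $\tau:\Gamma_1\to\Gamma_2$ with $\theta e_\gamma=e_{\tau\gamma}$ for $\gamma\in\Gamma_1$ and $\theta e_\gamma=0$ for $\gamma\notin\Gamma_1$.

By Step 2, this triple is admissible and $R_0$ satisfies \eqref{R0}. The endomorphism $\theta$ of $\n_+$ agrees on generators with the one attached to the triple, so the two coincide. Thus $R$ is given by \eqref{BD} on $\n_+$ and on $\h$. It is given by \eqref{BD} on $\n_-$ because $R=1-R^*$.

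(c) A symmetry clearly gives an isomorphism. Conversely, let $g$ be an isomorphism between two such bialgebras. By Corollary 1, it carries the first form and operator to the second. For an operator \eqref{BD} we have $B_+=(R_0-1)^m\h\oplus\n_+$ and $B_-=R_0^m\h\oplus\n_-$, so \eqref{sq} holds. Hence $g$ preserves $\n_\pm$ and $\h$. It permutes the coroots and the spaces $U_\nu$, and it intertwines the two operators $\theta$.

The number of strings of a given length that start over a given coroot is determined by the ranks of the powers of $\theta$ on the spaces $U_\nu$. So the permutation of coroots lifts to a permutation of $\Pi$ carrying the strings of the first triple to those of the second. This permutation is a symmetry, and its automorphism agrees with $g$ on $\h$. Therefore it also matches the forms and the operators $R_0$. \eop

For $M=\M$ there is only one coroot, so $\Gamma_1=\emptyset$ and $R_0=\frac12$. Thus the five-parameter family of \cite[Theorem 5]{Gon} consists of isomorphic bialgebras. With several simple ideals there is a possibility that has no Lie analogue.

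{\bf Example.} Let $M=sl_2\oplus\M\oplus sl_2$, with nodes $\gamma_1,\alpha,\beta,\gamma_2$ and a positive form in which the three coroots have equal length. The map $\tau\gamma_1=\beta$, $\tau\alpha=\gamma_2$ defines an admissible triple. One string ends in $\M$, and a different string starts there.

\begin{center}
{\bf \S 4. Solutions with a spectral parameter.}
\end{center}

Let $r(u,v)$ be a meromorphic function of two variables, each ranging over a disc, with values in $\M\otimes\M$. We identify $a\otimes b$ with the operator $c\mapsto n(b,c)a$. We call $r$ \emph{nondegenerate} if $\det r\not\equiv0$, and \emph{skew-symmetric} if $r(u,v)^*=-r(v,u)$. The classical Yang--Baxter equation is
$$r_{12}(u,v)r_{13}(u,w)+r_{13}(u,w)r_{23}(v,w)-r_{23}(v,w)r_{12}(u,v)=0.$$
For skew-symmetric $r$, pairing the second and third factors with $b$ and $c$ turns it into
\begin{equation}\label{YB}
r(u,v)b\cdot r(u,w)c=r(u,v)\bigl(b\cdot r(v,w)c\bigr)+r(u,w)\bigl(r(w,v)b\cdot c\bigr).
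\end{equation}
Two solutions are \emph{equivalent} if, after shrinking the discs, they differ by a holomorphic change of the coordinate, a nonzero constant factor, and a gauge transformation $r\mapsto g(u)r(u,v)g(v)^{-1}$ with $g$ holomorphic and $G_2$-valued.

For $a\in\M$ put $\mu^2=n(a,a)$ and
\begin{equation}\label{ra}
r_a(s)=\mu\coth\mu s+\frac{\sinh(\mu s/3)}{\sinh\mu s}\,L_a+\frac{\cosh(\mu s/3)-\cosh\mu s}{\mu\sinh\mu s}\,L_a^2.
\end{equation}
The coefficients are even in $\mu$. For $\mu=0$ we take the limit, $r_a(s)=\frac1s+\frac13L_a-\frac{4s}9L_a^2$.

{\bf Theorem 3.} Each function $r_a(u-v)$ is a nondegenerate skew-symmetric solution of the classical Yang--Baxter equation on $\M$, and every such solution is equivalent to one of them. There are exactly three equivalence classes. They are represented by $a=0$, $a=x$ and $a=h$.

The next lemma is a case of Filippov's results on $\delta$-derivations \cite{Fil}. We include a short argument.

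{\bf Lemma 4.} For each integer $k\ge1$, an operator $X$ on $\M$ is determined by the bilinear map
$$\Phi_k(X)(b,c)=(Xb)c+b(Xc)+kX(bc).$$

{\bf Proof.} The kernel of $\Phi_k$ is a submodule of $\operatorname{End}\M$, which has no multiplicities by \eqref{dec}. So it suffices to test one element of each irreducible summand. We have $\Phi_k(1)(b,c)=(k+2)bc$. For a derivation $d$ we have $\Phi_k(d)(b,c)=(k+1)d(bc)$. Next, $\Phi_k(L_h)(h,x)=4(k+1)x$. Finally, $\Phi_k(x\otimes x)(y,x')=-4z'$. \eop

{\bf Lemma 5.} Every nondegenerate skew-symmetric solution is equivalent to one of the form $r(u,v)=(u-v)^{-1}+t(u,v)$ with $t$ holomorphic.

{\bf Proof.} Shrink the disc so that $r$ has no poles off the diagonal. Let $m\ge0$ be the order of the pole along the diagonal.

Suppose that $m=0$. Putting $w=v$ in \eqref{YB}, we see that $r(u,v)$ is a homomorphism to $\M$ from an algebra that depends only on $v$. Choose $u_0$ and $v$ with $r(u_0,v)$ invertible. For $u$ near $u_0$, the operator $r(u,v)r(u_0,v)^{-1}$ lies in $G_2$ and has determinant $1$. Hence $\det r(u,v)$ does not depend on $u$, and $r(v,v)$ is invertible. This is impossible for a skew operator in dimension $7$.

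So $m\geq1$. Write $r(v,w)=X(w)(v-w)^{-m}+\cdots$, and shrink the disc so that $X$ has no zeros. Expand \eqref{YB} in powers of $v-w$. Since $r(u,w)$ is invertible for generic $u$, the lowest coefficient gives
$$b(Xc)+(-1)^m(Xb)c=0.$$
By Lemma 2, $m$ is odd. Then $b(Xb)=0$, so $Xb\in\C b$ for all non-null $b$ by \eqref{cross}. Hence $X(w)$ is a scalar $\lambda(w)$.

If $m\ge3$, the coefficient of $(v-w)^{1-m}$ gives
$$\lambda(w)\,\partial_wr(u,w)(bc)+r(u,w)A_w(b,c)=0,$$
where the bilinear map $A_w$ is holomorphic in $w$ and independent of $u$. Since $\M^2=\M$, we get $\partial_wr(u,w)=r(u,w)E(w)$ with $E$ holomorphic. Solutions of this linear differential equation have no pole at $w=u$, which is a contradiction. Thus $m=1$, and in the coordinate $\int dw/\lambda(w)$ the residue becomes $1$. \eop

{\bf Proof of Theorem 3.} \emph{Existence.} Skew-symmetry of $r_a$ is clear from \eqref{ra}, and $r_a$ is nondegenerate because its residue is $1$. Take $a=h/2$, and grade $\M$ by $\mathbb Z/3$, giving $h$ degree $0$, giving $x,y,z$ degree $1$, and giving $x',y',z'$ degree $2$. On the three components $r_a(s)$ acts by the scalars
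$$F_0(s)=\coth s,\qquad F_1(s)=\frac{e^{s/3}}{\sinh s},\qquad F_2(s)=\frac{e^{-s/3}}{\sinh s}.$$
Put $p=u-v$ and $q=u-w$. For $b,c$ of degrees $i,j$, equation \eqref{YB} follows from
$$F_i(p)F_j(q)=F_{i+j}(p)F_j(q-p)+F_{i+j}(q)F_i(p-q).$$
Nothing is required for $i=j=0$, since $hh=0$. Up to exchanging $(i,p)$ with $(j,q)$, the cases $i=j\neq0$, $(i,j)=(1,2)$ and $i=0\ne j$ reduce respectively to the identities
$$\sinh(q-p)=e^{\mp p}\sinh q-e^{\mp q}\sinh p,$$
$$\sinh(q-p)=\cosh p\sinh q-\cosh q\sinh p,$$
$$\sinh q=\sinh p\cosh(q-p)+\cosh p\sinh(q-p).$$
So $r_{h/2}$ is a solution. For $\lambda\ne0$ and $g\in G_2$ we have
\begin{equation}\label{scale}
r_{\lambda a}(s)=\lambda r_a(\lambda s),\qquad r_{ga}(s)=gr_a(s)g^{-1}.
\end{equation}
Hence $r_a$ is a solution for every non-null $a$, and for every $a$ by continuity.

\emph{Completeness.} By Lemma 5 we may assume that
$$r(u,v)=\frac1{u-v}+\sum_{k\ge0}T_k(v)(u-v)^k.$$
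Write $T=T_0$, and let a dot denote the derivative in $v$. Skew-symmetry gives
\begin{equation}\label{skew}
T^*=-T,\qquad T_1-T_1^*=\dot T.
\end{equation}
A gauge transformation replaces $T$ by $gTg^{-1}+\dot gg^{-1}$. By \eqref{dec} we can write $T=d+L_p$ with $d(v)\in\Der\M$ and $p(v)\in\M$. Taking for $g$ a solution of $\dot g=-gd$, we arrange that $T=\frac13L_{a(v)}$ for some function $a(v)\in\M$.

Let $w$ tend to $v$ in \eqref{YB}. For $r=r(u,v)$ we obtain
$$rb\cdot rc=(\partial_vr)(bc)+r(Tb\cdot c+b\cdot Tc).$$
For $k\ge1$, the coefficient of $(u-v)^{k-1}$ in this equation is
\begin{equation}\label{rec}
\Phi_k(T_k)(b,c)=\dot T_{k-1}(bc)+T_{k-1}(Tb\cdot c+b\cdot Tc)-\sum_{i+j=k-1}T_ib\cdot T_jc.
\end{equation}
By Lemma 4, the function $T$ determines $r$.

It remains to show that $a(v)$ is constant. Let $\varphi(b,c,e)=n(bc,e)$, and for an operator $X$ put
$$X\varphi=\varphi(X\cdot,\cdot,\cdot)+\varphi(\cdot,X\cdot,\cdot)+\varphi(\cdot,\cdot,X\cdot),$$
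$$X^{(2)}\varphi=\varphi(X\cdot,X\cdot,\cdot)+\varphi(X\cdot,\cdot,X\cdot)+\varphi(\cdot,X\cdot,X\cdot).$$
By \eqref{skew}, $T_1=S+\frac12\dot T$ with $S$ symmetric. Pairing \eqref{rec} for $k=1$ with a third vector, we get
$$S\varphi+\tfrac12\dot T\varphi+T^{(2)}\varphi=0.$$
The first term depends linearly on $S$, and the third depends quadratically on $a$. So both lie in equivariant images of $S^2\M=V_1\oplus V_{27}$. The second term lies in an equivariant image of $\M=V_7$. Therefore $\dot T\varphi=0$. This means that the skew operator $L_{\dot a}$ is a derivation, so $\dot a=0$ by \eqref{dec}. The solution $r_a(u-v)$ has the same term $T=\frac13L_a$. Hence $r=r_a(u-v)$.

\emph{Equivalence.} An equivalence between two solutions with residue $1$ must use an affine change of the coordinate, with slope equal to the constant factor. A gauge transformation acts on the $L_\M$-component of $T$ through $G_2$. Together with \eqref{scale}, this shows that the classes are the orbits of $\C^*\times G_2$ on $\M$. These are the zero vector, the nonzero null vectors and the non-null vectors. \eop

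\begin{center}
{\bf \S 5. Triality and quantization.}
\end{center}

A \emph{Lie algebra with triality} is a Lie algebra $\la$ on which $S_3$ acts by automorphisms, so that the sign representation does not occur. We recall how it gives a Malcev algebra \cite{Mi,Gr}.

Let $\la=\la_0\oplus\la_+\oplus\la_-$ be the eigenspace decomposition for a 3-cycle, where $\la_0$ is its fixed subalgebra. A transposition $\sigma$ is trivial on $\la_0$ and exchanges $\la_+$ with $\la_-$. Let $M(\la)$ be a copy of $\la_+$. For $a\in M(\la)$, write $a_+$ for the corresponding element of $\la_+$ and $a_-=\sigma a_+$. Define a product on $M(\la)$, and an action of $d\in\la_0$ by derivations, by
\begin{equation}\label{tri}
[a_\pm,b_\pm]=(ab)_\mp,\qquad [d,a_\pm]=(da)_\pm.
\end{equation}
The element $d(a,b)=[a_+,b_-]\in\la_0$ is fixed by $\sigma$, so it is skew in $a,b$. The Jacobi identity for $a_+,b_+,c_-$ reads
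\begin{equation}\label{jac}
d(a,c)b-d(b,c)a=(ab)c.
\end{equation}
This equation and its cyclic permutations have the unique solution $d(a,b)c=\delta_{a,b}c$. By (F3), $M(\la)$ is a Malcev algebra.

In the other direction we need Mikheev's construction together with an invariant form. The form on derivations below is of the kind introduced by Faulkner \cite{Fa}.

{\bf Lemma 6.} Let $D$ be a Malcev algebra with an invariant form $Q$, and let $I(D)$ be the span of the $\delta_{a,b}$. Then $\mathcal L(D)=I(D)\oplus D_+\oplus D_-$, with the brackets \eqref{tri} and $[a_+,b_-]=\delta_{a,b}$, is a Lie algebra with triality, and $M(\mathcal L(D))=D$. It has an $S_3$-invariant invariant form in which $D_\pm$ are isotropic and orthogonal to $I(D)$, and
$$\langle d,\delta_{a,b}\rangle=Q(da,b),\qquad\langle a_+,b_-\rangle=Q(a,b).$$

{\bf Proof.} The space $I(D)$ is a Lie algebra of skew derivations, since $[d,\delta_{a,b}]=\delta_{da,b}+\delta_{a,db}$. The expression
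$$2Q(\delta_{c,e}a,b)=Q(ce,ab)+Q(ea,bc)-Q(ca,be)$$
is unchanged when the pairs $(a,b)$ and $(c,e)$ are exchanged. So the form on $I(D)$ is well defined and symmetric. It is nondegenerate because $Q$ is. It is invariant because
$$\langle d',[d,\delta_{a,b}]\rangle=Q(d'da,b)+Q(d'a,db)=\langle[d',d],\delta_{a,b}\rangle.$$
Invariance on the other components of $\mathcal L(D)$ is immediate from the definitions.

The Jacobi identity with one argument in $I(D)$ says that $I(D)$ acts by derivations. For $a_\pm,b_\pm,c_\mp$ it is \eqref{jac}. For $a_\pm,b_\pm,c_\pm$ it says that $\delta_{ab,c}+\delta_{bc,a}+\delta_{ca,b}=0$. The scalar product of this sum with $d\in I(D)$ is $Q(d(ab),c)+Q(d(bc),a)+Q(d(ca),b)$, which vanishes because $d$ is a skew derivation. \eop

For a Lagrangian subspace $B\subseteq D$, let $I_B$ be the span of the $\delta_{a,b}$ with $a,b\in B$. The definition of the form gives
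\begin{equation}\label{stab}
I_B^\perp=\{d\in I(D): dB\subseteq B\}.
\end{equation}

A \emph{Lie quasi-bialgebra} structure on $\la$ amounts to a Lie bracket on $\ee=\la\oplus\la^*$ for which the canonical form is invariant and $\la$ is a subalgebra \cite{Dr90}. It is a Lie bialgebra structure when $\la^*$ is also a subalgebra. We say that it has \emph{triality} if $S_3$ acts on $\la$ preserving this structure, and the sign representation does not occur. Then $\ee$ is a Lie algebra with triality, and the Malcev algebra $M(\ee)=M(\la)\oplus M(\la^*)$ has the invariant form $\langle a_+,b_-\rangle$.

{\bf Definition.} A Lie quasi-bialgebra $\la$ with triality \emph{covers} a Malcev bialgebra $(M,\Delta)$ if the triple $(M(\ee),M(\la),M(\la^*))$ is isometrically isomorphic to $(D(M),M,M^*)$. A \emph{quantization} of $(M,\Delta)$ is a quasi-Hopf quantized enveloping algebra over $\C[[\hbar]]$ in the sense of \cite{Dr90}, with an action of $S_3$ by quasi-bialgebra automorphisms, whose classical limit is a Lie quasi-bialgebra with triality that covers $(M,\Delta)$. It is a \emph{Hopf quantization} if its associator is trivial.

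A quantization determines $(M,\Delta)$. Its reduction modulo $\hbar$ is a Hopf algebra with triality in the sense of \cite{BMP}. If $M$ is a Lie bialgebra, then the third tensor power of its usual quantization, with $S_3$ permuting the factors, is a Hopf quantization in this sense.

We use two published results. There is a functor from Lie bialgebras to Hopf quantized enveloping algebras that is a section of the classical limit \cite{EK}. There is such a functor from Lie quasi-bialgebras to quasi-Hopf quantized enveloping algebras \cite{EH}. By functoriality, an action of $S_3$ lifts to the quantization in both cases.

{\bf Theorem 4.} Every finite-dimensional Malcev bialgebra is covered by a finite-dimensional Lie quasi-bialgebra with triality. Consequently, it has a quantization.

{\bf Proof.} Apply Lemma 6 to $D=D(M)$. Since $M$ is a subalgebra, \eqref{stab} gives $I_M\subseteq I_M^\perp$ and shows that
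$$\mathfrak p=I_M^\perp\oplus M_+\oplus M_-$$
is a subalgebra of $\mathcal L(D)$. Its orthogonal complement $\mathfrak p^\perp=I_M\oplus M_+\oplus M_-$ is an ideal of $\mathfrak p$. The quotient $\mathfrak c=\mathfrak p/\mathfrak p^\perp$ has an invariant form, and $S_3$ acts on it trivially.

Let $\ee=\mathcal L(D)\oplus\mathfrak c$, with the sign of the form on $\mathfrak c$ reversed. Then $\dim\ee=2\dim\mathfrak p$, so
$$\la=\{(p,\,p+\mathfrak p^\perp):p\in\mathfrak p\}$$
is an $S_3$-stable Lagrangian subalgebra. Choose a Lagrangian complement $\la_0'$ to $\la_0$ in $\ee_0$. Then $\la_0'\oplus M^*_+\oplus M^*_-$ is an $S_3$-stable Lagrangian complement to $\la$, which we identify with $\la^*$. This gives a Lie quasi-bialgebra with triality for which $M(\ee)=D$, $M(\la)=M$ and $M(\la^*)=M^*$. It remains to apply \cite{EH}. \eop

The \emph{support} of a string is the set of its coroots. We call an admissible triple \emph{nested} if, for each pair of twins, the supports of the two strings through them are comparable by inclusion.

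{\bf Theorem 5.} Let $(M,\Delta)$ be the factorizable structure on a semisimple Malcev algebra given by a positive form and a datum $(\Gamma_1,\Gamma_2,\tau,R_0)$. The following are equivalent:

1. $(M,\Delta)$ has a Hopf quantization.

2. $(M,\Delta)$ is covered by a Lie bialgebra with triality.

3. The triple $(\Gamma_1,\Gamma_2,\tau)$ is nested.

{\bf Proof.} The first two conditions are equivalent by \cite{EK}. Put $\g=\Der M$, $D=M\oplus M$ and $W=W(R)$. Then $I(D)=\Der D=\g\oplus\g$.

Call a \emph{run} a maximal sequence $\M_0,\dots,\M_k$ of non-Lie simple ideals such that $\tau$ maps both nodes of $\M_j$ to the nodes of $\M_{j+1}$. Every non-Lie simple ideal belongs to exactly one run. Exchanging twins where necessary, we may assume that $\tau\alpha_j=\alpha_{j+1}$ and $\tau\beta_j=\beta_{j+1}$ for $j<k$. By maximality, at most one of $\alpha_0,\beta_0$ lies in $\Gamma_2$, and at most one of $\alpha_k,\beta_k$ lies in $\Gamma_1$. So, after exchanging the twins throughout the run if necessary, one of the following holds:

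(i) $\beta_0\in\Gamma_2$, $\alpha_0\notin\Gamma_2$, $\alpha_k\in\Gamma_1$, $\beta_k\notin\Gamma_1$;

(ii) $\beta_0\notin\Gamma_2$ and $\beta_k\notin\Gamma_1$.

The triple is nested exactly when (ii) holds for every run.

\emph{Suppose that (i) holds for some run.} Let $z_j,x_j'$ be the basis vectors of $\M_j$, and put
$$z_{-1}=e_{\tau^{-1}\beta_0},\qquad z_{k+1}=0,\qquad x'_{-1}=0,\qquad x'_{k+1}=f_{\tau\alpha_k}.$$
By \eqref{W}, the pairs $(z_j,z_{j+1})$ and $(x'_j,x'_{j+1})$ lie in $W$ for $-1\le j\le k$. Define a linear function on $\g$ by
$$\ell(d)=\sum_{j=0}^k(dz_j,x'_j).$$
It is nonzero, since $sl_3\subset\Der\M_0$ contains a derivation that takes $z_0$ to $x_0$. If $(d_1,d_2)\in\g\oplus\g$ preserves $W$, then
$$0=\sum_{j=-1}^kQ\bigl((d_1z_j,d_2z_{j+1}),(x'_j,x'_{j+1})\bigr)=\ell(d_2)-\ell(d_1).$$
The equality $\ell(d_1)=\ell(d_2)$ also holds if $(d_1,d_2)$ preserves the diagonal, for then $d_1=d_2$.

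Assume that a Lie bialgebra $\la$ with triality covers $(M,\Delta)$. The algebra $\ee_0=\la_0\oplus(\la^*)_0$ acts on $D$ by derivations. Its image contains all $\delta_{a,b}$, so it equals $\g\oplus\g$. But $\la_0$ preserves the diagonal, and $(\la^*)_0$ preserves $W$. Hence $\ell(d_1)=\ell(d_2)$ for all $d_1,d_2\in\g$, which is a contradiction.

\emph{Suppose that (ii) holds for all runs.} Then each of $\Gamma_1,\Gamma_2$ contains a node $\beta$ only together with its twin $\alpha$. Let $\Gamma$ be any subset of $\Pi$ with this property.

We regard $\Pi$ as the set of simple roots of $\g$. In $\Der\M$ we take the Cartan subalgebra that is diagonal in the standard basis, and the simple roots $\alpha$ (short) and $\beta$ (long) for which $x,z,y'$ have weights $\alpha$, $\alpha+\beta$, $2\alpha+\beta$. Grade $\g$ and $M$ by giving degree $0$ to the roots in $\Gamma$ and degree $1$ to the other simple roots. The parts of $M$ of negative, zero and positive degree are $N^-_\Gamma$, $M_\Gamma\oplus Z_\Gamma$ and $N^+_\Gamma$.

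The part of $\g$ of degree zero is the sum of its center and the semisimple algebra $\g_\Gamma$. The center annihilates $M_\Gamma\oplus Z_\Gamma$. The algebra $\g_\Gamma$ annihilates $Z_\Gamma$, is spanned by the $\delta_{a,b}$ with $a,b\in M_\Gamma$, and restricts isomorphically onto $\Der M_\Gamma$. These assertions need checking only for $M=\M$ and $\Gamma=\{\alpha\}$. In that case $\g_\Gamma\cong sl_2$ acts on $M_\Gamma=\spn(h,x,x')$ by the adjoint representation. The span of the $\delta_{a,b}$ is a nonzero quotient of $\Lambda^2M_\Gamma\cong sl_2$ inside the degree zero part $gl_2$, so it equals $\g_\Gamma$.

Give $\g=I(M)$ the form of Lemma 6. The restriction $\g_\Gamma\to\Der M_\Gamma$ is then an isometry. So conjugation by $\vartheta$ is an isometric isomorphism $\tilde\vartheta:\g_{\Gamma_1}\to\g_{\Gamma_2}$, and it takes the root spaces of $\pm\gamma$ to those of $\pm\tau\gamma$. Thus $(\Gamma_1,\Gamma_2,\tau)$ is an admissible triple for the Lie algebra $\g$. Rescaling the Chevalley generators along each string, we may assume that $\tilde\vartheta$ is the isomorphism attached to this triple.

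Extend the triple to a datum for $\g$. By Theorem 2(a), we obtain a Lagrangian subalgebra $\widetilde W\subset\g\oplus\g$ complementary to the diagonal. It has the form \eqref{W}, with $\g$ and $\tilde\vartheta$ in place of $M$ and $\vartheta$.

We claim that $\widetilde W$ preserves $W$. By the gradings, it preserves $P^+_{\Gamma_1}\oplus P^-_{\Gamma_2}$ and $N^+_{\Gamma_1}\oplus N^-_{\Gamma_2}$. On the quotient of these two spaces, the first, second and fourth summands of $\widetilde W$ act by zero. The graph of $\tilde\vartheta$ preserves the graph of $\vartheta$ and annihilates $Z$. This proves the claim.

By \eqref{stab}, $\widetilde W\subseteq I_W^\perp$, and therefore $I_W\subseteq\widetilde W^\perp=\widetilde W$. It follows that $\widetilde W\oplus W_+\oplus W_-$ is an $S_3$-stable Lagrangian subalgebra of $\mathcal L(D)=\mathcal L(M)\oplus\mathcal L(M)$, complementary to the diagonal. It makes $\mathcal L(M)$ a Lie bialgebra with triality that covers $(M,\Delta)$. \eop

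The empty triple is nested, and $\mathcal L(\M)=so_8$ \cite{Gr}. The triple in the Example of \S 3 is not nested. We conclude with the following consequence.

{\bf Corollary 2.} Every factorizable structure on $\M$ is quantized by a Hopf deformation of $U(so_8)$ with an action of $S_3$. The 13-dimensional algebra $sl_2\oplus\M\oplus sl_2$ has a factorizable structure that is covered by no Lie bialgebra with triality. This structure has a quantization, but no Hopf quantization.

\renewcommand{\refname}{\begin{center} References \end{center}}
\end{document}
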